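# A direct proof of the monotone decomposition of BV functions in PI spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonicatto, Lahti and Pasqualetto proved that, on an Ahlfors regular PI space of infinite measure, a function of finite variation is a countable sum of monotone functions, with no loss of variation. Their proof extracts one summand at a time, by transfinite induction. We define all the summands at once, by giving each set an integer label and grouping the components of level sets by their labels. The proof uses only basic properties of the variation, the coarea formula and the isoperimetric inequality. With a different normalisation it applies to every PI space.

## 1. Introduction

Let $(X,d,m)$ be a *PI space*: a complete separable metric space with a doubling Borel measure, finite on bounded sets, that supports a weak $(1,1)$-Poincaré inequality. Let $|Du|$ denote the total variation of $u\in L^1_{\rm loc}(X)$, defined by relaxation as in [M, BLP]. We write
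$$V(u)=|Du|(X),\qquad P(E)=V(\mathbf 1_E),\qquad E^c=X\setminus E .$$
Subsets of $X$ are Borel, and relations between them are understood up to $m$-null sets.

A set $E$ of finite perimeter is *indecomposable* if it has no partition into two sets $A,B$ of positive measure with $P(E)=P(A)+P(B)$. A function $u$ with $V(u)<\infty$ is *monotone* if $\{u>t\}$ and $\{u\le t\}$ are indecomposable for a.e. $t\in\mathbb R$.

**Theorem A.** *Let $X$ be an Ahlfors $q$-regular PI space with $q>1$ and $m(X)=\infty$. Put $p=q/(q-1)$ and $\mathrm{FV}(X)=\{u\in L^p(X):V(u)<\infty\}$. For every $f\in \mathrm{FV}(X)$ there are monotone functions $f_n\in\mathrm{FV}(X)$ such that*
$$f=\sum_{n=1}^\infty f_n\ \text{ absolutely in }L^p(X),\qquad |Df|=\sum_{n=1}^\infty|Df_n|\ \text{ as finite Borel measures.}$$

### Previous results

In Euclidean space the decomposition is due to Bianchini and Tonon [BT], who extended a result of Alberti, Bianchini and Crippa on Lipschitz functions. Bonicatto and Gusev [BG, Appendix A] gave another proof, and Gusev and Korobkov [GK] refined the result for Sobolev functions.

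Theorem A is the main theorem of Bonicatto, Lahti and Pasqualetto [BLP]. Theirs is the only proof I know in the metric setting. It starts from the decomposition of sets of finite perimeter into components [ACMM, BPR, L] and has four parts:

1. an embedding theorem, which makes $\mathrm{FV}(X)$ a Banach space;
2. a criterion for additivity of the variation, proved using Di Marino's derivations, truncations and cutoffs;
3. the extraction of one monotone summand, using holes and saturations;
4. a transfinite iteration of this extraction, using dependent choice of length $\omega_1$.

### What is new

We construct the decomposition directly, with no extraction, iteration or maximality argument. The new ingredient is a labelling of sets by integers (Lemma 2), which matches the components at different levels. Each summand is then given by an explicit integral. Both identities of the theorem follow by integrating identities for a single level set, so derivations, saturations and the completeness of $\mathrm{FV}(X)$ are not needed.

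This proof occupies Section 3. Like [BLP], it uses the known decomposition of sets into components. Section 4 gives a short proof of that result too, so Theorem A rests only on the four standard facts listed in Section 2. Section 5 gives a version of the theorem without Ahlfors regularity or the assumption $m(X)=\infty$.

Several ideas are borrowed. Following components of level sets as the level varies is common to the earlier proofs [BT, BG, BLP]. Describing a set by its components and the components of their complements goes back to [ACMM]. Step 2 below is the usual recovery of a function from nested sets (compare [BG, Lemma A.5]). The estimate in Step 4 is the classical argument of Federer–Fleming and Maz'ya for the Sobolev inequality.

## 2. Preliminaries

Until Section 5, $X$ is as in Theorem A. We use the following facts from [M]; see also [BPR, Section 1].

- **(F1)** $|D(u+v)|\le|Du|+|Dv|$, and $|D(c\pm u)|=|Du|$ for constants $c$. For open $\Omega$, the map $u\mapsto|Du|(\Omega)$ is lower semicontinuous in $L^1_{\rm loc}$.
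- **(F2)** *Submodularity:* $P(E\cap F)+P(E\cup F)\le P(E)+P(F)$.
- **(F3)** *Coarea formula:* $V(u)=\int_{\mathbb R}P(\{u>t\})\,dt$ for every $u\in L^1_{\rm loc}(X)$. The integrand is Borel, and both sides may be infinite.
- **(F4)** *Isoperimetric inequality:* $\min\{m(E),m(E^c)\}^{1/p}\le K\,P(E)$, with $K$ independent of $E$.

By (F1), $P(E^c)=P(E)$. By (F4), a set of zero perimeter is null or conull. Hence $X$ is indecomposable, as is $\varnothing$.

**Lemma 1** ([L, Theorem 1.1 and Proposition 4.9]; reproved in Section 4). *Every set $E$ of finite perimeter has an at most countable partition into indecomposable sets of positive measure, called its components, with the following properties.*

*(a) $P(E)=\sum_C P(C)$, where $C$ runs over the components of $E$.*

*(b) Every indecomposable subset of $E$ of positive measure lies in a component of $E$.*

*(c) If $C$ is indecomposable and $D$ is a component of $C^c$, then $D^c$ is indecomposable.*

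## 3. Proof of Theorem A

### Labels

Let $U_1,U_2,\dots$ list the finite unions of open balls with rational radii and centres in a fixed countable dense set. The *label* of a set $E$ of positive measure is
$$\ell(E)=\min\{n:\ m(E\cap U_n)>\tfrac12\, m(U_n)\}.$$
To see that such an $n$ exists, take a bounded $E'\subset E$ of positive measure and an open $O\supset E'$ with $m(O)<2m(E')$. Since $O$ is an increasing union of sets $U_n$, one of them satisfies $m(E'\cap U_n)>\frac12m(O)\ge\frac12 m(U_n)$.

Two properties are immediate: *disjoint sets have different labels*, and *$E\subset F$ implies $\ell(E)\ge\ell(F)$.*

**Lemma 2.** *Let $G_1\subset G_2\subset G_3$ have finite perimeter. Let $C_1$ and $C_3$ be components of $G_1$ and $G_3$ with the same label. Then $G_2$ has a component $C_2$ with that label, and $C_1\subset C_2\subset C_3$.*

*Proof.* By Lemma 1(b), $C_1$ lies in a component $C_2$ of $G_2$, which lies in a component of $G_3$. The latter is $C_3$, because $C_1$ and $C_3$ are not disjoint. Finally, $\ell(C_1)\ge\ell(C_2)\ge\ell(C_3)=\ell(C_1)$. ∎

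Fix $f\in\mathrm{FV}(X)$. Put $E_t=\{f>t\}$ and $T=\{t:P(E_t)<\infty\}$. By (F3), almost every $t\in\mathbb R$ lies in $T$.

### Step 1. Grouping the components

For $\alpha=(i,j,k)\in\mathbb Z\times\mathbb N\times\mathbb N$, let $I_\alpha$ be the set of levels $t\in T\cap[i,i+1)$ such that

> $E_t$ has a component $C$ with label $j$, and $C^c$ has a component $D$ with label $k$.

These components are unique, since disjoint sets have different labels. Call them $C_\alpha(t)$ and $D_\alpha(t)$. Conversely, if $t\in T$, $C$ is a component of $E_t$ and $D$ is a component of $C^c$, then $(C,D)=(C_\alpha(t),D_\alpha(t))$ for exactly one index, namely $\alpha=(\lfloor t\rfloor,\ell(C),\ell(D))$.

Let $r\le s\le t$, with $r,t\in I_\alpha$ and $s\in T$. Lemma 2, applied to $E_t\subset E_s\subset E_r$, gives a component $C$ of $E_s$ with label $j$ and $C_\alpha(t)\subset C\subset C_\alpha(r)$. Applied again to $C_\alpha(r)^c\subset C^c\subset C_\alpha(t)^c$, it gives
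$$s\in I_\alpha\qquad\text{and}\qquad D_\alpha(r)\subset D_\alpha(s)\subset D_\alpha(t).$$
Thus **$I_\alpha$ is the intersection of $T$ with a bounded interval, and $D_\alpha(t)$ increases with $t$.**

Discard the indices $\alpha$ for which $I_\alpha$ has at most one point. This affects only countably many levels.

### Step 2. One function for each group

Fix $\alpha$. Let $a=\inf I_\alpha$ and $b=\sup I_\alpha$, and let $Q\subset I_\alpha$ be countable and dense in $[a,b]$. Define a Borel function $w_\alpha:X\to[a,b]$ by
$$w_\alpha(x)=\sup\big(\{a\}\cup\{r\in Q:\ x\notin D_\alpha(r)\}\big).$$
For $t\in T\cap(a,b)$, Step 1 gives
$$\{w_\alpha>t\}=\bigcup_{r\in Q,\ r>t}D_\alpha(r)^c\ \subset\ D_\alpha(t)^c\ \subset\bigcap_{r\in Q,\ r<t}D_\alpha(r)^c\ \subset\ \{w_\alpha\ge t\}.$$
Since $m$ is $\sigma$-finite, $\{w_\alpha=t\}$ is null for all but countably many $t$. Hence, for a.e. $t\in\mathbb R$ and all $\alpha$,
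$$\{w_\alpha>t\}=\begin{cases}D_\alpha(t)^c&\text{if }t\in I_\alpha,\\ \varnothing\text{ or }X&\text{otherwise.}\end{cases}\tag{1}$$
By Lemma 1(c), both $\{w_\alpha>t\}$ and $\{w_\alpha\le t\}$ are indecomposable for these $t$.

### Step 3. Summing at one level

Normalise indicator functions by setting
$$\chi_E=\begin{cases}\mathbf 1_E&\text{if }m(E)<\infty,\\ \mathbf 1_E-1&\text{if }m(E)=\infty.\end{cases}$$
In particular $\chi_\varnothing=\chi_X=0$. If $E$ has finite perimeter and $C$ runs over its components, then
$$\|\chi_E\|_p\le K P(E),\qquad \chi_{E^c}=-\chi_E,\qquad \chi_E=\sum_C\chi_C .\tag{2}$$
The first two statements follow from (F4), since exactly one of $E$ and $E^c$ has finite measure. The series in the third converges absolutely in $L^p$, and so almost everywhere, by the first statement and Lemma 1(a). As $\mathbf 1_E=\sum_C\mathbf 1_C$, its sum differs from $\chi_E$ by a constant. This constant lies in $L^p(X)$, so it is zero.

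Let $t\in T$. Let $C$ run over the components of $E_t$ and, for each $C$, let $D$ run over the components of $C^c$. By (2),
$$\chi_{E_t}=\sum_C\chi_C=-\sum_C\chi_{C^c}=-\sum_C\sum_D\chi_D=\sum_{C,D}\chi_{D^c}.$$
In the same way, Lemma 1(a) gives $P(E_t)=\sum_{C,D}P(D^c)$, so the double series above converges absolutely in $L^p$. Each pair $(C,D)$ corresponds to exactly one $\alpha$. Therefore (1) yields, for a.e. $t$,
$$\chi_{E_t}=\sum_\alpha\chi_{\{w_\alpha>t\}},\qquad P(E_t)=\sum_\alpha P(\{w_\alpha>t\}).\tag{3}$$

### Step 4. Integrating over the levels

For a Borel function $u$ we have $\chi_{\{u>t\}}(x)=\mathbf 1_{\{u>t\}}(x)-h(t)$, with $h:\mathbb R\to\{0,1\}$ nonincreasing. In particular this is a Borel function of $(x,t)$. Define the summands by
$$f_\alpha=\int_{\mathbb R}\chi_{\{w_\alpha>t\}}\,dt .$$
With $a,b$ as in Step 2, the integrand vanishes for $t\notin[a,b]$, and $\int_a^b\mathbf 1_{\{w_\alpha>t\}}\,dt=w_\alpha-a$. So $f_\alpha$ differs from $w_\alpha$ by a constant.

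Integrating the second identity in (3) and using (F3), we get
$$\sum_\alpha V(f_\alpha)=V(f)<\infty.\tag{4}$$
Together with Step 2, this shows that each $f_\alpha$ is monotone. Minkowski's inequality, (2) and (F3) give
$$\sum_\alpha\|f_\alpha\|_p\le\sum_\alpha\Big\|\int_{\mathbb R}|\chi_{\{w_\alpha>t\}}|\,dt\Big\|_p\le K\sum_\alpha V(f_\alpha)<\infty .$$
Hence $f_\alpha\in\mathrm{FV}(X)$, and $\sum_\alpha f_\alpha$ converges absolutely in $L^p$.

The same bound and Fubini's theorem allow us to integrate the first identity in (3) term by term, at almost every point of $X$. Since $f\in L^p$, the measure $m(E_t)$ is finite for $t>0$ and infinite for $t<0$. Thus
$$\sum_\alpha f_\alpha=\int_{\mathbb R}\chi_{E_t}\,dt=\int_0^\infty\mathbf 1_{\{f>t\}}\,dt-\int_{-\infty}^0\mathbf 1_{\{f\le t\}}\,dt=f .$$

Finally, (F1) applied to the partial sums gives $|Df|\le\sum_\alpha|Df_\alpha|$ on open sets, and hence on Borel sets by outer regularity. By (4) the two measures have the same finite mass, so they are equal. Listing the $f_\alpha$ as a sequence, padded with zeros if necessary, proves Theorem A. ∎

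## 4. Proof of Lemma 1

This section reproves a known result from (F1), (F2) and (F4). The use of an atomless measure follows an approach of Kirchheim [K], adapted to PI spaces in [BPR, Section 4]. Property (H) below is known [L, Lemma 4.2]. We obtain it by a standard uncrossing argument for submodular functions.

Say that $A\subset E$ *splits* $E$ if $P(A)+P(E\setminus A)=P(E)<\infty$. The inequality $\ge$ always holds, by (F2). Splitting is hereditary:

> **(H)** If $A$ splits $E$ and $F\subset E$ has finite perimeter, then $F\cap A$ splits $F$.

Indeed, (F2) for the pairs $(F,A)$ and $(F\cup A,\,E\setminus A)$ reads
$$P(F\cap A)+P(F\cup A)\le P(F)+P(A),$$
$$P(F\setminus A)+P(E)\le P(F\cup A)+P(E\setminus A).$$
All terms are finite. Adding and cancelling gives $P(F\cap A)+P(F\setminus A)\le P(F)$, which is (H).

**Parts (a) and (b).** Let $\mathcal S$ be the family of sets that split $E$. If $A\in\mathcal S$ and $A'$ splits $A$, then $A'\in\mathcal S$, because
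$$P(E)=P(A')+P(A\setminus A')+P(E\setminus A)\ge P(A')+P(E\setminus A').$$
With (H), this shows that $\mathcal S$ is closed under finite intersections. It is closed under complements in $E$, and under increasing unions by lower semicontinuity. So $\mathcal S$ is a $\sigma$-algebra on $E$. By (H), $P$ is finitely additive on $\mathcal S$. Being nonnegative and lower semicontinuous, it is countably additive there.

Define the *components* of $E$ to be the indecomposable members of $\mathcal S$ of positive measure. By (H), an indecomposable subset of $E$ that meets a component in positive measure lies in it. So distinct components are disjoint, and by $\sigma$-finiteness there are at most countably many. Both (a) and (b) follow once we show that they cover $E$.

Suppose that the uncovered part $R\in\mathcal S$ has positive measure. Every member of $\mathcal S$ of positive measure inside $R$ is decomposable, so it is a disjoint union of two members of $\mathcal S$ of positive measure. Divide $R$ itself in this way. By (F4), one of the two parts, say $A$, has finite measure.

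Now $m$ is a finite atomless measure on the members of $\mathcal S$ contained in $A$. Such a measure takes all intermediate values (Sierpiński's theorem). So for every $N$ we can partition $A$ into $A_1,\dots,A_N\in\mathcal S$ of equal measure. Then (F4) gives
$$K P(A)=K\sum_{n=1}^N P(A_n)\ge N^{1-1/p}\,m(A)^{1/p},$$
which is false for large $N$.

**Part (c).** Let $D^c$ be partitioned into $A$ and $B$, with $P(D^c)=P(A)+P(B)$. Since $C\subset D^c$ is indecomposable, by (H) we may assume $C\subset A$. Then $A^c=D\cup B\subset C^c$. As $D$ splits $C^c$, it splits $A^c$ by (H). Therefore
$$P(A)=P(D)+P(B)=P(A)+2P(B).$$
So $P(B)=0$. The set $B$ is disjoint from $D$ and so is not conull. Hence it is null, and $D^c$ is indecomposable. ∎

## 5. Arbitrary PI spaces

**Theorem B.** *Let $X$ be any PI space, and let $f\in L^1_{\rm loc}(X)$ satisfy $V(f)<\infty$. There are bounded monotone functions $f_n$ such that $f=\sum_n f_n$ absolutely in $L^1(B)$ for every ball $B$, and $|Df|=\sum_n|Df_n|$.*

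*Proof.* Lemma 1 holds in every PI space, by [L, Theorem 1.1 and Proposition 4.9]. Fix a ball $B_0$, write $u_B$ for the mean of $u$ over a ball $B$, and redefine
$$\chi_E=\mathbf 1_E-(\mathbf 1_E)_{B_0}.$$
The Poincaré inequality for BV functions [BPR, Section 1] gives $\|u-u_B\|_{L^1(B)}\le c_BV(u)$, with $c_B$ independent of $u$. For every ball $B\supset B_0$ it follows that
$$\|\chi_E\|_{L^1(B)}\le c_B\Big(1+\frac{m(B)}{m(B_0)}\Big)P(E).$$
In particular, sets of zero perimeter are again null or conull, so $X$ is indecomposable. Steps 1 and 2 are therefore unchanged. The displayed bound replaces the first statement of (2). The other two statements of (2) follow from the countable additivity of $m$, so (3) holds.

For $u\in L^1_{\rm loc}(X)$, Fubini's theorem gives $\int_{\mathbb R}\chi_{\{u>t\}}\,dt=u-u_{B_0}$. Hence $f_\alpha=w_\alpha-(w_\alpha)_{B_0}$, which is bounded. Step 4, with $L^1(B)$ in place of $L^p$, shows that the $f_\alpha$ are monotone, that $f-f_{B_0}=\sum_\alpha f_\alpha$ absolutely in $L^1(B)$, and that $|Df|=\sum_\alpha|Df_\alpha|$. The constant $f_{B_0}$ is one more monotone summand. ∎
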